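# Lamb–Oseen vortices of arbitrary circulation attract large solutions of the planar compressible Navier–Stokes system at low Mach number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the barotropic compressible Navier–Stokes equations in the plane when the initial vorticity is a finite measure with arbitrary total circulation, so that the kinetic energy is in general infinite. For arbitrarily large ill-prepared data of critical regularity and small Mach number, we construct a global solution and prove that it converges to the Lamb–Oseen vortex with the same circulation. This extends the global stability theorem of Gallay and Wayne to compressible flows. The low Mach number limit holds uniformly for $t\ge1$. The proof combines a low, middle and high frequency analysis, whose lower threshold moves with time, with an $L^1$ estimate for the compressible vorticity.

**Keywords:** Compressible Navier–Stokes equations, Lamb–Oseen vortex, Large-time behavior, Low Mach number limit, Critical spaces

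**Mathematics Subject Classification:** 35Q30, 35B40, 35B25, 76N06, 76D17

## 1. Introduction and main result

A barotropic viscous gas in $\mathbb R^2$ with Mach number $\varepsilon\in(0,1]$ obeys

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad 
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\mathcal Lu+\varepsilon^{-2}\nabla P(\rho)=0. \tag{1.1}
$$

Here $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$, with constants $\mu>0$ and $\nu:=2\mu+\lambda>0$. The pressure $P$ is smooth, with $P'>0$ and $P'(1)=1$. Setting $\rho=1+\varepsilon a$ and $U=(a,u)$ gives

$$
\partial_ta+\varepsilon^{-1}\operatorname{div}u=f,\qquad \partial_tu-\mathcal Lu+\varepsilon^{-1}\nabla a=g,\qquad U|_{t=0}=U_0=(a_0,u_0), \tag{1.2}
$$

where

$$
f=-u\cdot\nabla a-a\operatorname{div}u,\qquad g=-u\cdot\nabla u-\iota(\varepsilon a)\mathcal Lu-\varepsilon^{-1}\kappa(\varepsilon a)\nabla a,
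$$

with $\iota(r)=r/(1+r)$ and $\kappa(r)=P'(1+r)/(1+r)-1$. The system is invariant under

$$
U(t,x)\mapsto \ell\,U(\ell^2t,\ell x),\qquad \varepsilon\mapsto\varepsilon/\ell,\qquad \ell>0. \tag{1.3}
$$

Let $\mathbb P$ and $\mathbb Q$ be the projections onto solenoidal and gradient fields. We write

$$
v=\mathbb Pu,\qquad q=\mathbb Qu,\qquad z=(a,q),\qquad \omega=\partial_1u_2-\partial_2u_1 .
$$

As $\varepsilon\to0$, one expects the acoustic part $z$ to disperse and $\omega$ to approach a solution of

$$
\partial_t\Omega+\operatorname{div}\big(\Omega\,\nabla^\perp\Delta^{-1}\Omega\big)=\mu\Delta\Omega,\qquad \nabla^\perp=(-\partial_2,\partial_1). \tag{1.4}
$$

The Lamb–Oseen vortex of circulation $\Gamma\in\mathbb R$ is the self-similar solution of (1.4) with vorticity $\Gamma G$ and velocity $\Gamma V$, where

$$
G(t,x)=\frac{e^{-|x|^2/4\mu t}}{4\pi\mu t},\qquad V(t,x)=\frac{x^\perp}{2\pi|x|^2}\big(1-e^{-|x|^2/4\mu t}\big).
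$$

After the small-circulation results of Giga and Kambe [GK] and Carpio [C], Gallay and Wayne [GW] proved that every solution of (1.4) with integrable vorticity converges to such a vortex. Rodrigues [R1] proved local stability for weakly inhomogeneous incompressible fluids. Gallay and Roussier-Michon [GR] combined [GW] with dispersion to treat rapidly rotating incompressible fluids in a layer.

For compressible fluids, the large-time theory of Matsumura and Nishida [MN], Hoff and Zumbrun [HZ] and Rodrigues [R2] concerns small perturbations of rest with finite energy. The large global solutions built at low Mach number by Danchin [D2] and Fujii [F] also have finite energy in the plane. Finite energy forces the circulation of an integrable vorticity to vanish, so these results do not reach the Lamb–Oseen vortex. To our knowledge, the compressible counterpart of [GW] has remained open. We prove it for small Mach number.

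The notation is explained in Section 2. Put $I_0=[0,1]$ and $I_n=[4^{n-1},4^n]$ for $n\ge1$.

**Theorem 1.1.** *Assume that*

$$
U_0\in\dot B^0_{2,\infty},\qquad \sum_{j\ge0}\big(2^j\|\dot\Delta_ja_0\|_2+\|\dot\Delta_ju_0\|_2\big)<\infty, \tag{1.5}
$$

*and that the vorticity $\omega_0$ of $u_0$ is a finite measure. Let $\Gamma=\omega_0(\mathbb R^2)$. There exist $\varepsilon_0,C>0$ such that for every $\varepsilon\le\varepsilon_0$, system (1.1) has a global solution with data $U_0$ and $\frac12\le\rho\le\frac32$ that satisfies*

$$
\begin{aligned}
&\sup_{t\ge0}\Big(\|\omega(t)\|_1+\|U(t)\|_{\dot B^0_{2,\infty}}+(1+t)^{1/8}\|\rho(t)-1\|_{\dot B^1_{2,1}}\Big)\\
&\qquad+\sup_{n\ge0}\Big(\|U\|_{L^2(I_n;\dot B^1_{2,1})}+\|u\|_{L^1(I_n;\dot B^2_{2,1})}\Big)\le C
\end{aligned}\tag{1.6}
$$

*and*

$$
\lim_{t\to\infty}\Big(\|\omega(t)-\Gamma G(t)\|_1+\|(a,\,u-\Gamma V)\|_{L^2(t,4t;L^\infty)}\Big)=0. \tag{1.7}
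$$

*If $\omega^0$ is the solution of (1.4) with datum $\omega_0$, then*

$$
\lim_{\varepsilon\to0}\ \sup_{t\ge1}\|\omega(t)-\omega^0(t)\|_1=0. \tag{1.8}
$$

*If moreover $\nabla U_0\in H^1$, the solution is the unique strong solution.*

**Remark 1.1.** The quantities $\|G(t)\|_1$ and $\|V\|_{L^2(t,4t;L^\infty)}$ do not depend on $t$, so (1.7) identifies the leading term of the flow. No smallness, sign or moment condition is imposed. Smooth closed vortex sheets are admissible, and the acoustic part may have infinite energy. The proof gives the same $\varepsilon_0$ for any family of data for which $\|\omega_0\|_1$ and the quantities in (1.5) are bounded and the series in (1.5) converges uniformly.

**Remark 1.2.** By (1.3), the theorem applies at Mach number $1$ to the data $\ell^{-1}U_0(x/\ell)$ with $\ell\ge1/\varepsilon_0$, and this dilation preserves $\Gamma$. Hence, at fixed Mach number, a vortex of any circulation is asymptotically stable once its core is wide enough. The perturbation, measured in $H^2$ with $L^1$ vorticity at the scale of the core, may have any size fixed in advance. We claim nothing for general data at large Mach number, and we claim uniqueness only when $\nabla U_0\in H^1$.

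Our starting point is the method of Li [L], which develops that of Fujii [F]. Frequencies are cut at a large threshold $\alpha$ and at $1/\varepsilon$. Sound disperses below $\alpha$, and the critical tail above $\alpha$ is small. This produces a small quantity $M$ that replaces one factor of the large energy $E$ in the nonlinear terms.

In [F, L], time is then cut into finitely many intervals on which the limit flow is small, and a constant factor is lost on each. For $\Gamma\ne0$ no such finite partition exists. We use the infinite partition $(I_n)$ and move the threshold to $\alpha2^{-n}$. By (1.3), the effective Mach number on $I_n$ is $2^{-n}\varepsilon$.

To avoid a loss on each interval, we do not compare the flow with the limit solution. We use instead the exact equation

$$
\partial_t\omega+\operatorname{div}(u\omega)-\mu\operatorname{div}(\rho^{-1}\nabla\omega)=F,\qquad F:=\nu\,\nabla^\perp\rho^{-1}\cdot\nabla\operatorname{div}u, \tag{1.9}
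$$

which follows from $\mathcal Lu=\mu\nabla^\perp\omega+\nu\nabla\operatorname{div}u$. The left side generates an $L^1$ contraction, and the critical norms control $F$ in $L^1_{t,x}$. Nash's argument [N] then bounds the vortical part independently of $E$.

Three further devices are borrowed. Our Lyapunov functional is of the type used in [D1], and the use of Strichartz estimates goes back to [DG]. Frequency envelopes are due to Tao [T], and appear in a low Mach number problem in [A]. The final rescaling argument follows [C, GW].

Section 2 contains preliminaries and Section 3 the linear estimates. Section 4 introduces $E$ and $M$. Section 5 proves the a priori estimates, and Section 6 proves Theorem 1.1.

## 2. Preliminaries

### 2.1. Function spaces

We use the homogeneous Littlewood–Paley operators $\dot\Delta_j,\dot S_j$ and the Besov spaces of [BCD]. Their elements satisfy $\dot S_j\phi\to0$ in $L^\infty$ as $j\to-\infty$. We write $\phi_j=\dot\Delta_j\phi$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\mathbb R^2)}$. For a measure, $\|\cdot\|_1$ is the total variation. We put

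$$
\mathcal B=\dot B^{1/2}_{4,1},\qquad\text{so that}\qquad \dot B^1_{2,1}\hookrightarrow\mathcal B\hookrightarrow L^\infty .
$$

For a nonnegative sequence $X$, let $\langle X\rangle_j=\sum_k2^{-|j-k|/2}X_k$.

### 2.2. Analytical tools

**Lemma 2.1.** *With $\Psi_k=\|\psi_k\|_2$,*

$$
\|\dot\Delta_j(\phi\psi)\|_2\le C\|\phi\|_{\mathcal B}\langle\Psi\rangle_j,\qquad 
\|[\phi\cdot\nabla,\dot\Delta_j]\psi\|_2\le C\|\nabla\phi\|_{\mathcal B}\langle\Psi\rangle_j .
$$

*If $H$ is smooth, $H(0)=0$ and $\|\phi\|_\infty\le\frac12$, then $\|H(\phi)\|_{\mathcal B}\le C\|\phi\|_{\mathcal B}$.*

*Proof.* We use Bony's decomposition and Bernstein's inequality. The paraproduct $T_\phi\psi$ contributes $C\|\phi\|_\infty\sum_{|k-j|\le4}\Psi_k$. An $L^4\times L^4$ estimate bounds the contribution of $T_\psi\phi$ by $C\|\phi\|_{\mathcal B}\sum_{k\le j+4}2^{(k-j)/2}\Psi_k$. Passing through $L^{4/3}$, the remainder contributes $C\|\phi\|_{\mathcal B}\sum_{k\ge j-4}2^{(j-k)/2}\Psi_k$.

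For the commutator, write $\phi=\dot S_{j-5}\phi+\tilde\phi$. The first part is covered by [BCD, Lemma 2.97]. For the second, note that $2^j\|\tilde\phi\|_{\mathcal B}\le C\|\nabla\phi\|_{\mathcal B}$. This bounds $\tilde\phi\cdot\nabla\psi_j$, and we apply the product estimate to $\tilde\phi\cdot\nabla\psi=\operatorname{div}(\tilde\phi\psi)-\psi\operatorname{div}\tilde\phi$.

The last assertion is [BCD, Theorem 2.61]. ∎

If $v=\nabla^\perp\Delta^{-1}\omega$, Bernstein's inequality gives $\|v_k\|_4\le C\min\{2^{k/2}\|\omega\|_1,\,2^{-k}\|\omega\|_4\}$. Summing on both sides of the optimal frequency gives the first two of the following bounds, and the third is proved in the same way:

$$
\|v\|_{\mathcal B}\le C\|\omega\|_1^{1/3}\|\omega\|_4^{2/3},\qquad 
\|v\|_4^2\le C\|\omega\|_1\|v\|_{\mathcal B},\qquad 
\|u\|_4^2\le C\|u\|_{\dot B^0_{2,\infty}}\|\nabla u\|_2 . \tag{2.1}
$$

**Lemma 2.2** ([GMO, GG, GW]). *For every finite measure $\Omega_0$, equation (1.4) has exactly one solution $\Omega\in C((0,\infty);L^1\cap L^\infty)$ that is bounded in $L^1$ and tends weakly-$*$ to $\Omega_0$ as $t\to0$. With $\Gamma=\Omega_0(\mathbb R^2)$, it satisfies $\|\Omega(t)-\Gamma G(t)\|_1\to0$ as $t\to\infty$. If $\Omega_0=\Gamma\delta_0$, then $\Omega=\Gamma G$.*

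A *strong solution* on $[0,T^*)$ is a solution with positive density such that $U-U_0\in C([0,T^*);H^2)$ and $\nabla^3u\in L^2_{loc}([0,T^*);L^2)$.

We use the classical local theory in $H^2$ (see [MN, V]). If $U_0\in\dot B^0_{2,\infty}$, $\nabla U_0\in H^1$ and $\inf\rho_0>0$, there is a unique maximal strong solution. It continues as long as $\rho$ stays in $[\frac12,\frac32]$ and $\|\nabla U\|_{H^1}$ stays bounded. The theory is applied to $U-\dot S_0U_0$. Since $\dot S_0U_0$ is smooth and bounded, with gradient in $H^\infty$, it only contributes smooth coefficients and a source in $H^\infty$.

## 3. Linear estimates

In this section $U$ is a strong solution on $I=[t_0,t_1]$ with $\frac12\le\rho\le\frac32$. Set

$$
\mathcal E_j=\|U_j\|_2+\varepsilon2^j\|a_j\|_2,\qquad r_j=\min\{4^j,\varepsilon^{-2}\},
$$

$$
X_j=2^j\|U_j\|_2,\qquad Y_j=\varepsilon2^j\|a_j\|_2,\qquad D_j=4^j\|u_j\|_2,
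$$

$$
N_j(I)=\sup_I\mathcal E_j+\int_I(r_j\mathcal E_j+D_j)\,dt .
$$

The field $w=\varepsilon\nu\nabla a$ satisfies $\partial_tw_j+u\cdot\nabla w_j+\nu\nabla\operatorname{div}u_j=\mathcal R_j$, where

$$
\mathcal R_j=[u\cdot\nabla,\dot\Delta_j]w-\dot\Delta_j\big((\nabla u)w+w\operatorname{div}u+\varepsilon\nu a\nabla\operatorname{div}u\big).
$$

We collect all source terms in

$$
\Phi_j=\|f_j\|_2+\|g_j\|_2+\|\mathcal R_j\|_2+\|\operatorname{div}u\|_\infty Y_j+\min\{1,\varepsilon2^j\}\|u\|_\infty X_j .
$$

**Lemma 3.1.** *For $t\in I$,*

$$
\mathcal E_j(t)\le Ce^{-cr_j(t-t_0)}\mathcal E_j(t_0)+C\int_{t_0}^te^{-cr_j(t-s)}\Phi_j\,ds,\qquad 
N_j(I)\le C\mathcal E_j(t_0)+C\int_I\Phi_j\,dt .
$$

*Proof.* Let $L_j^2=2\|a_j\|_2^2+\|u_j\|_2^2+\|u_j+w_j\|_2^2$, so that $L_j\approx\mathcal E_j$. We have

$$
\partial_t(u_j+w_j)-\mu\Delta v_j+\varepsilon^{-1}\nabla a_j=g_j+\mathcal R_j-u\cdot\nabla w_j .
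$$

The terms of order $1/\varepsilon$ cancel in the derivative of $L_j^2$, leaving

$$
\begin{aligned}
\tfrac12(L_j^2)'&+2\mu\|\nabla v_j\|_2^2+\nu\|\operatorname{div}u_j\|_2^2+\nu\|\nabla a_j\|_2^2\\
&\le CL_j\big(\|f_j\|_2+\|g_j\|_2+\|\mathcal R_j\|_2\big)-\int(u\cdot\nabla w_j)\cdot(w_j+u_j)\,dx .
\end{aligned}
$$

In the last integral, the part paired with $w_j$ is at most $\|\operatorname{div}u\|_\infty\|w_j\|_2^2$ in absolute value. The part paired with $u_j$ is at most $CL_j2^j\|u\|_\infty\min\{\|u_j\|_2,\|w_j\|_2\}$. The dissipation is at least $cr_jL_j^2$. Hence $L_j'+cr_jL_j\le C\Phi_j$.

It remains to estimate $\int_ID_j$. If $\varepsilon2^j\le1$, then $D_j\le r_j\mathcal E_j$. Otherwise the velocity equation gives

$$
\tfrac{d}{dt}\|u_j\|_2+cD_j\le C\varepsilon^{-1}2^j\|a_j\|_2+\|g_j\|_2\le Cr_j\mathcal E_j+\Phi_j .
$$

Integrating in time completes the proof. ∎

**Lemma 3.2.** *At almost every time,*

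$$
\begin{aligned}
\Phi_j\le{}&C\min\big\{\|v\|_{\mathcal B}\langle X\rangle_j,\ 2^j\|v\|_4\|U\|_4\big\}+C\|z\|_{\mathcal B}\langle X\rangle_j+C\varepsilon\|a\|_{\mathcal B}\langle D\rangle_j\\
&+C\|\nabla u\|_{\mathcal B}\langle Y\rangle_j+C\min\{1,\varepsilon2^j\}\|u\|_{\mathcal B}X_j .
\end{aligned}\tag{3.1}
$$

*Proof.* The first term bounds $v\cdot\nabla U=\operatorname{div}(v\otimes U)$, by Lemma 2.1 or by Hölder's inequality. The other products are handled by Lemma 2.1:

- the second term bounds $q\cdot\nabla U$, $a\operatorname{div}u$ and $\varepsilon^{-1}\kappa(\varepsilon a)\nabla a$;
- the third bounds $\iota(\varepsilon a)\mathcal Lu$ and $\varepsilon a\nabla\operatorname{div}u$;
- the fourth bounds the rest of $\mathcal R_j$, as well as $\|\operatorname{div}u\|_\infty Y_j$.

The last term of $\Phi_j$ is bounded by the last term of (3.1). ∎

**Lemma 3.3.** $\displaystyle \|z_j\|_{L^8(I;L^4)}\le C\varepsilon^{1/8}2^{3j/8}\Big(N_j(I)+\int_I\Phi_j\,dt\Big).$

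*Proof.* The pair $z_j$ solves the acoustic system of speed $1/\varepsilon$ with source $(f_j,\ \nu\Delta q_j+\mathbb Qg_j)$. Apply Duhamel's formula and the planar Strichartz estimate [BCD, Chapter 8]

$$
\|e^{\pm it|D|/\varepsilon}\phi_j\|_{L^8L^4}\le C\varepsilon^{1/8}2^{3j/8}\|\phi_j\|_2 .\qquad ∎
$$

**Lemma 3.4.** *Let $\zeta\in C(I;L^2)\cap L^2(I;H^1)$ solve*

$$
\partial_t\zeta+\operatorname{div}(u\zeta)-\mu\operatorname{div}(\rho^{-1}\nabla\zeta)=\tilde F\in L^1(I;L^1\cap L^2),\qquad \zeta(t_0)\in L^1 .
$$

*For $0\le\chi\in C_c^\infty$ and $t\in I$,*

$$
\int\chi|\zeta(t)|\le\int\chi|\zeta(t_0)|+\int_{t_0}^t\!\!\int\Big(\chi|\tilde F|+|\zeta|\big(|u||\nabla\chi|+\mu|\operatorname{div}(\rho^{-1}\nabla\chi)|\big)\Big), \tag{3.2}
$$

*and $\|\zeta(t)\|_1\le\|\zeta(t_0)\|_1+\|\tilde F\|_{L^1(I;L^1)}$. If $\tilde F=0$ and $\|\operatorname{div}u\|_{L^1(I;L^\infty)}\le2$, then*

$$
\|\zeta(t)\|_4\le C(t-t_0)^{-3/4}\|\zeta(t_0)\|_1 .
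$$

*Proof.* To obtain (3.2), multiply the equation by $\chi\zeta(\zeta^2+\delta^2)^{-1/2}$ and let $\delta\to0$.

Next take $\chi=\chi_0(\cdot/L)$, with $\chi_0=1$ near the origin. Since $\zeta,\nabla\rho\in L^\infty L^2$ and $u\in L^\infty L^4$, the terms containing derivatives of $\chi$ are $O(L^{-1/2})$. Letting $L\to\infty$ gives the $L^1$ bound.

If $\tilde F=0$, the function $y=\|\zeta\|_4^4$ satisfies

$$
y'+c\|\nabla(\zeta^2)\|_2^2\le3\|\operatorname{div}u\|_\infty\,y .
$$

Nash's inequality gives $y\le C\|\nabla(\zeta^2)\|_2\|\zeta\|_2^2$, and interpolation gives $\|\zeta\|_2^2\le\|\zeta\|_1^{2/3}y^{1/3}$. Thus $\|\nabla(\zeta^2)\|_2^2\ge c\|\zeta(t_0)\|_1^{-4/3}y^{4/3}$, and integrating the differential inequality proves the last assertion. ∎

## 4. The energy functional $E$ and the quantity $M$

Let $U_0$ be as in Theorem 1.1. Put

$$
A=1+\|\omega_0\|_1,\qquad R=1+2\|U_0\|_{\dot B^0_{2,\infty}}+\sup_{j\ge0}2^j\|\dot\Delta_ja_0\|_2 .
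$$

Let $\sigma_0=1$, and for $k\ge1$ let $\sigma_k=R^{-1}(\|\dot\Delta_kU_0\|_2+2^k\|\dot\Delta_ka_0\|_2)\le1$. Define

$$
\gamma_j=\sup_{k\ge0}2^{-|j-k|/4}\sigma_k\quad(j\ge0),\qquad \gamma_j=2^{-j/4}\quad(j<0),\qquad b_{j,n}=\min\{1,\,2^{-n/4}\gamma_j\}.
$$

Then $2^{-1/4}\le\gamma_{j+1}/\gamma_j\le2^{1/4}$ and $\sum_{j\ge0}\gamma_j<\infty$. Consequently

$$
\eta(\alpha):=\sum_{2^j\ge\alpha}\gamma_j\to0\quad(\alpha\to\infty),\qquad 
\theta:=\sum_j\min\{1,\varepsilon2^j\}\gamma_j\to0\quad(\varepsilon\to0).
$$

In Sections 4 and 5, $U$ is a strong solution on $[0,T]$ with

$$
\mathcal E_j(0)\le Rb_{j,0}\ \text{ for all }j,\qquad \|\omega(0)\|_1\le A-1. \tag{4.1}
$$

The constants $C$ depend only on $\mu,\lambda,P$ and $\sum_{j\ge0}\gamma_j$.

**Definition 4.1.** With the supremum taken over $j\in\mathbb Z$ and over the intervals $I_n$ that meet $[0,T]$,

$$
E(T)=\sup_{j,n}\frac{N_j(I_n\cap[0,T])}{b_{j,n}} .
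$$

We call the solution rescaled by (1.3) with $\ell=2^n$ the *$n$-th picture*. In it, $I_n\cap[0,T]$ becomes an interval $J\subset[0,1]$, the Mach number is $\varepsilon_n=2^{-n}\varepsilon$, and the frequency index $j$ becomes $k=j+n$. The quantities $N_j$ and $\int\Phi_j\,dt$ are unchanged, apart from this shift of index. In the $n$-th picture we write

$$
b_k=b_{k-n,n},\qquad \beta_k=\min\{1,2^{k/4}\}\,b_k .
$$

Then $b_k=1$ for $k\le0$, and $2^{-k/4}\le b_k\le\gamma_k$ for $k\ge0$. Moreover $\beta_k\le2^{|j-k|/4}\beta_j$. It follows that, uniformly in $n$,

$$
\sum_k\beta_k\le C,\qquad \langle\beta\rangle_j\le C\beta_j,\qquad 
\big\langle(\min\{1,2^{-k}\}\beta_k)_k\big\rangle_j\le C2^{-j/4}\beta_j\quad(j\ge0). \tag{4.2}
$$

**Definition 4.2.** For $\alpha\ge1$, let $M=\sup_nM_n$, where in the $n$-th picture

$$
\begin{aligned}
M_n={}&\|z\|_{L^2(J;L^4\cap\mathcal B)}+\|\operatorname{div}u\|_{L^1(J;L^\infty)}+\sum_{2^k\ge\alpha}\big(\|X_k\|_{L^2(J)}+\|D_k\|_{L^1(J)}\big)\\
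&+\varepsilon_n\|a\|_{L^\infty(J;\dot B^1_{2,1})}+\varepsilon_n\alpha^2E(T).
\end{aligned}
$$

**Proposition 4.1.** *There is $c_0>0$ with the following property. Suppose that*

$$
E(T)\le\mathcal N,\qquad \mathcal N\ge1,\qquad \mathcal N\theta\le c_0. \tag{4.3}
$$

*Then $\frac12\le\rho\le\frac32$, and in the $n$-th picture*

$$
\|X_k\|_{L^2(J)}+\|Y_k\|_{L^\infty(J)}+\|D_k\|_{L^1(J)}\le C\mathcal N\beta_k,\qquad 
\|X_k\|_{L^1(J)}\le C\big(\min\{1,2^{-k}\}+\varepsilon_n\big)\mathcal N\beta_k, \tag{4.4}
$$

$$
\|\rho-1\|_{L^\infty(J;\dot B^1_{2,1})}\le2^{-n/4}\mathcal N\theta, \tag{4.5}
$$

$$
M_n\le C\mathcal N^2\big(\eta(\alpha)+2^{-n/4}\theta+\alpha^2\varepsilon_n^{1/8}\big)\qquad\text{for every }\alpha\ge1. \tag{4.6}
$$

*Proof.* In the original variables, $\varepsilon2^j\|a_j\|_2\le\min\{1,\varepsilon2^j\}\mathcal E_j$. Summing over $j$ gives (4.5), and hence the bounds on $\rho$. The same inequality gives the estimate for $Y_k$.

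For $k\le0$, the rest of (4.4) follows from $\mathcal E_k\le\mathcal N$ and $|J|\le1$. For $k>0$, each of the two components of $X_k$ is bounded by $sN_k$ in $L^\infty(J)$ and by $N_k/s$ in $L^1(J)$. Here $s=2^k$ for $u$, and $s=\min\{2^k,\varepsilon_n^{-1}\}$ for $a$. Interpolation yields (4.4).

We turn to (4.6). By (4.4), the middle and high frequencies $2^k\ge\alpha$ contribute at most $C\mathcal N\eta(\alpha)$ to the first three terms of $M_n$. For the low frequencies, (3.1), (4.2) and (4.4) give the crude bound $\int_J\Phi_k\le C\mathcal N^2$. By Lemma 3.3 and Bernstein's inequality, their contribution is at most

$$
C\sum_{2^k<\alpha}(1+2^{3k/2})\|z_k\|_{L^8(J;L^4)}\le C\mathcal N^2\alpha^2\varepsilon_n^{1/8}.
$$

The fourth term of $M_n$ is bounded by (4.5), and the fifth by (4.3). ∎

## 5. A priori estimates

Put $e(t)=\theta(1+t)^{-1/8}$.

**Lemma 5.1.** *Assume (4.3). For $0\le t_0\le T$,*

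$$
\|F\|_{L^1(t_0,T;L^1)}\le C\mathcal N^2e(t_0). \tag{5.1}
$$

*If in addition $C\mathcal N^2\theta\le1$ and $M\le1$, then $\|\omega(t)\|_1\le A$ on $[0,T]$. For each $t\in(0,T]$ there is then a decomposition $\omega(t)=\omega^\flat+\omega^\sharp$ with*

$$
\|\omega^\flat\|_1\le A,\qquad \|\omega^\flat\|_4\le CAt^{-3/4},\qquad \|\omega^\sharp\|_1\le C\mathcal N^2e(t). \tag{5.2}
$$

*Proof.* By (1.9), (4.4) and (4.5),

$$
\int_{I_n\cap[0,T]}\|F\|_1\,dt\le C\|\nabla\rho\|_{L^\infty L^2}\|\nabla^2u\|_{L^1L^2}\le C2^{-n/4}\mathcal N^2\theta .
$$

Summing over $n$ gives (5.1), and Lemma 3.4 gives the bound on $\|\omega\|_1$.

Let $\omega^\flat$ be the value at time $t$ of the solution of the homogeneous equation in Lemma 3.4 that equals $\omega$ at time $t/4$. The interval $(t/4,t)$ meets at most two of the $I_n$. Hence $\int_{t/4}^t\|\operatorname{div}u\|_\infty\le2M\le2$, and (5.2) follows from Lemma 3.4 and (5.1). ∎

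**Lemma 5.2.** *Assume (4.3), $M\le1$ and $\|\omega\|_1\le A$. Suppose that there are $K\ge0$ and $\delta\le1$ such that in every picture*

$$
\|v(t)\|_{\mathcal B}\le K+m(t),\qquad \|m\|_{L^2(J)}\le\delta. \tag{5.3}
$$

*Then for every integer $j_0\ge0$,*

$$
E(T)\le C_1R+C_1\mathcal N\big(\delta+M+K\varepsilon+K2^{-j_0/4}\big)+C_1\Lambda,\qquad \Lambda=2^{5j_0/4}A(K+1). \tag{5.4}
$$

*The constant $C_1\ge1$ is independent of $\mathcal N,K,\delta,\alpha,j_0,\varepsilon$ and $T$. If $K=0$, the term $\Lambda$ may be omitted.*

*Proof.* **Step 1: one interval.** In the $n$-th picture, we integrate the five terms of (3.1) over $J$, using (4.2) and (4.4).

The second and third terms contribute at most $CM\mathcal N\beta_j$.

For the fourth term, split $\nabla u$ at frequency $\alpha$. The low part is bounded in $\mathcal B$ by $C\alpha^2E(T)$ at each time, and $Y_k\le\varepsilon_nX_k$. The other part is bounded by $CM$ in $L^1(J;\mathcal B)$, and we estimate $Y_k$ in $L^\infty(J)$. The contribution is again at most $CM\mathcal N\beta_j$.

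For the fifth term, use $\|u\|_{\mathcal B}\le K+m+\|z\|_{\mathcal B}$ and

$$
\min\{1,\varepsilon_n2^j\}\big(\min\{1,2^{-j}\}+\varepsilon_n\big)\le2\varepsilon .
$$

The contribution is at most $C(K\varepsilon+\delta+M)\mathcal N\beta_j$.

For the first term we distinguish two cases. If $j>j_0$, then

$$
\int_J\|v\|_{\mathcal B}\langle X\rangle_j\,dt\le C\big(\delta+K\varepsilon+K2^{-j_0/4}\big)\mathcal N\beta_j .
$$

When $K=0$, this estimate holds for all $j$. If $j\le j_0$, then (2.1) gives

$$
2^j\int_J\|v\|_4\|U\|_4\,dt\le C2^j\int_J\big(A\|v\|_{\mathcal B}+\|z\|_4^2\big)dt\le C2^jA(K+1)\le C\Lambda\beta_j .
$$

Set $\mathcal F=\mathcal N(\delta+M+K\varepsilon+K2^{-j_0/4})+\Lambda$, omitting $\Lambda$ if $K=0$. In the original variables we have proved

$$
\int_{I_n\cap[0,T]}\Phi_j\,dt\le C\mathcal F\beta_{j,n},\qquad 
\beta_{j,n}:=\min\{2^{(j+n)/4},\,2^{-n/4}\gamma_j\}\le b_{j,n}. \tag{5.5}
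$$

**Step 2: summation over the intervals.** From the definition of $\beta_{j,n}$, we have $\sum_{n\ge0}\beta_{j,n}\le Cb_{j,0}$. We also have

$$
e^{-cr_j4^n}b_{j,0}\le Cb_{j,n}.
$$

Indeed, for $j\le0$ we have $r_j=4^j$ and $b_{j,n}=\min\{1,2^{-(j+n)/4}\}$. For $j>0$ we have $r_j\ge1$ and $b_{j,n}=2^{-n/4}b_{j,0}$.

Let $n\ge1$ and $t_n=4^{n-1}\le T$. Apply the first estimate of Lemma 3.1 on $[0,t_n]$. The intervals $I_0,\dots,I_{n-2}$ end no later than $t_n/4$, so (4.1) and (5.5) give

$$
\mathcal E_j(t_n)\le C(R+\mathcal F)e^{-cr_j4^n}b_{j,0}+C\mathcal F\beta_{j,n-1}\le C(R+\mathcal F)b_{j,n}.
$$

The second estimate of Lemma 3.1, applied on each $I_n\cap[0,T]$, now gives (5.4). ∎

## 6. Proof of Theorem 1.1

### 6.1. Global strong solutions

Let $U$ be the maximal strong solution on $[0,T^*)$ for data that satisfy (4.1) and have gradient in $H^1$. The choices below depend only on $R$, $A$, $(\gamma_j)$ and the coefficients of the system.

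We first justify the continuity argument. On compact time intervals, a strong solution satisfies $N_j=O(2^{-j})$ as $j\to\infty$, and $U-U_0$ is continuous in $L^2$. Hence $E$ is continuous in $T$, except at the times $4^n$, where it can jump by a factor at most $2^{1/4}$. Also $E(0)\le R$. To prove $E\le\mathcal N$ for some $\mathcal N\ge2R$, it therefore suffices to show that $E(T)\le\mathcal N$ implies $E(T)\le\mathcal N/2$.

Put $\delta_0=1/(16C_1)$.

**Step 1: a short initial interval.** Let $\mathcal N_0=8C_1R$, and suppose that $E(T)\le\mathcal N_0$ for some $T\le t_*\le\frac14$. Splitting at frequency $\alpha$ gives

$$
\|v\|_{L^2(0,T;\mathcal B)}\le C\mathcal N_0\big(\alpha\sqrt{t_*}+\eta(\alpha)\big).
$$

Choose $\alpha$ large, then $t_*$ small, and then $\varepsilon$ small. By Proposition 4.1, we can arrange that both this norm and $M$ are at most $\delta_0$, and that Lemma 5.1 applies. Lemma 5.2 with $K=0$ then gives $E(T)\le\mathcal N_0/4$. We conclude that

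$$
\|v\|_{L^2(0,\min\{t_*,T^*\};\mathcal B)}\le\delta_0, \tag{6.1}
$$

where $t_*$ is independent of $\varepsilon$.

**Step 2: all times.** Suppose that the hypotheses of Lemma 5.1 hold, for a level $\mathcal N$ and a new threshold $\alpha$ to be chosen. For $t\ge t_*$ we bound $v$ in $\mathcal B$ as follows. At low frequencies we use (5.2), estimating the part coming from $\omega^\flat$ by (2.1) and the part coming from $\omega^\sharp$ by Bernstein's inequality. At the other frequencies we use $X_k$. Together with (6.1), this gives (5.3) with

$$
K=CAt_*^{-1/2},\qquad m=C\alpha\mathcal N^2\theta+C\sum_{2^k\ge\alpha}X_k,
$$

where in the $0$-th picture $\mathbf 1_{\{t<t_*\}}\|v\|_{\mathcal B}$ is added to $m$. Thus

$$
\|m\|_{L^2(J)}\le\delta_0+C\alpha\mathcal N^2\theta+CM .
$$

The essential point is that $K$ does not depend on $\mathcal N$. We can therefore choose the parameters in the following order.

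1. Choose $j_0$ with $K2^{-j_0/4}\le\delta_0$. This fixes $\Lambda$.
2. Put $\mathcal N=8C_1(R+\Lambda)$.
3. Choose $\alpha$ large and then $\varepsilon_0$ small. By Proposition 4.1, we can arrange that for $\varepsilon\le\varepsilon_0$, the bound $E(T)\le\mathcal N$ implies the hypotheses of Lemma 5.1 together with $M\le\delta_0$, $K\varepsilon\le\delta_0$ and $\|m\|_{L^2(J)}\le2\delta_0$.

Then (5.4) gives $E(T)\le\mathcal N/8+5\mathcal N/16<\mathcal N/2$. Hence $E(T)\le\mathcal N$ for all $T<T^*$.

**Step 3: continuation.** Suppose that $T^*<\infty$. In this step constants may depend on $\varepsilon$ and $T^*$. By Proposition 4.1, on $[0,T^*)$ we have $u\in L^2L^\infty$, $\nabla u\in L^1L^\infty$ and $\nabla a\in L^\infty L^2$. After decreasing $\varepsilon_0$, the norm $\|\iota(\varepsilon a)\|_\infty$ is small enough for the term $\iota(\varepsilon a)\mathcal Lu$ to be absorbed by the viscosity.

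Testing the velocity equation with $-\Delta u$ gives

$$
\tfrac{d}{dt}\|\nabla u\|_2^2+c\|\nabla^2u\|_2^2\le C\|u\|_\infty^2\|\nabla u\|_2^2+C\|\nabla a\|_2^2 .
$$

Hence $\nabla u\in L^\infty L^2$ and $\nabla^2u\in L^2L^2$.

Now let $y=\|\nabla^2U\|_2^2$. Differentiate (1.2) twice and integrate by parts once in the velocity equation. The Gagliardo–Nirenberg inequality $\|\nabla\phi\|_4^2\le C\|\phi\|_\infty\|\nabla^2\phi\|_2$ yields

$$
y'+c\|\nabla^3u\|_2^2\le C\big(1+\|u\|_\infty^2+\|\nabla u\|_\infty\big)y+C\|\nabla a\|_4^2\|\nabla^2u\|_4^2 .
$$

The last term is at most

$$
C\|\nabla^2a\|_2\|\nabla^2u\|_2\|\nabla^3u\|_2\le\tfrac c2\|\nabla^3u\|_2^2+C\|\nabla^2u\|_2^2\,y .
$$

By Gronwall's lemma $y$ stays bounded, which contradicts maximality. Thus $T^*=\infty$, and (1.6) follows from Proposition 4.1 and Lemma 5.1.

### 6.2. Further bounds and data of critical regularity

From now on $C$ may also depend on $A$ and $\mathcal N$, but not on $\varepsilon$ or on time. We record three properties of the solutions just constructed.

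**(a)** For $0\le s\le t$,

$$
\int_s^t\big(\|u\|_\infty+\|\nabla u\|_2+\|u\|_4^2\big)\le C\sqrt{t-s}.
$$

This follows from (1.6), (2.1), the Cauchy–Schwarz inequality on each $I_n$, and $\sum_n|I_n\cap[s,t]|^{1/2}\le C\sqrt{t-s}$. The estimate is invariant under (1.3).

**(b)** For $t>0$ we can write $t\,\omega(t,\sqrt t\,\cdot)=\omega^\flat+\omega^\sharp$ with

$$
\|\omega^\sharp\|_1\le Ce(t),\qquad \|\omega^\flat\|_{L^1\cap L^4}\le C,\qquad 
\|\omega^\flat(\cdot+y)-\omega^\flat\|_2\le C\big(|y|^{1/3}+e(t)\big).
$$

Only the last bound is not contained in (5.2). Rescale so that $t=1$, and let $\zeta$ be the homogeneous solution used in the proof of Lemma 5.1. On $[\frac12,1]$ it is bounded in $L^1\cap L^4$. By the $L^2$ energy inequality, $\nabla\zeta$ is bounded in $L^2L^2$ on that interval. We have

$$
\partial_t\zeta-\mu\Delta\zeta=\operatorname{div}\big(\mu(\rho^{-1}-1)\nabla\zeta-u\zeta\big).
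$$

For $\tau\le\frac12$, the energy estimate for the heat equation, (a) and (4.5) give

$$
\|\zeta(1)-e^{\mu\tau\Delta}\zeta(1-\tau)\|_2\le C\big(e(t)+\tau^{1/4}\big).
$$

Since $\|\nabla e^{\mu\tau\Delta}\zeta(1-\tau)\|_2\le C\tau^{-1/2}$, the choice $\tau=|y|^{4/3}$ proves the claim for small $y$. For large $y$ it follows from the $L^2$ bound.

**(c)** For each integer $t_0\ge0$ there is a finite positive measure $\mathfrak m_{t_0}$, with $\mathfrak m_0=|\omega_0|$, such that for $t\ge t_0$ and $L>0$,

$$
|\omega(t)|\big(\{|x|\ge2L\}\big)\le\mathfrak m_{t_0}\big(\{|x|\ge L\}\big)+C\Big(\frac{\sqrt t}{L}+\frac{t}{L^2}+e(t_0)\Big).
$$

To see this, take $\mathfrak m_{t_0}=|\omega(t_0)|$. Apply (3.2) with a cutoff $\chi$ that equals $1$ on $\{2L\le|x|\le L'\}$ and is supported in $\{L\le|x|\le2L'\}$. Estimate the right side by (a), (5.1), $\|\omega\|_1\le A$ and $\|\nabla\rho\|_2\le C$, and let $L'\to\infty$.

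If $\nabla U_0\in H^1$, Section 6.1 applies directly to $U_0$. In general, it applies to the data $e^{\Delta/N}U_0$, which satisfy (4.1) for every $N$. The corresponding solutions $U^N$ obey all the preceding bounds uniformly in $N$.

The uniform frequency tails make $U^N(t)$ relatively compact in $L^2_{loc}$ and $\rho^N(t)$ relatively compact in $C_{loc}$, uniformly on bounded time intervals. By (1.1), $(\rho^N,\rho^Nu^N)$ is equicontinuous in time with values in $\mathcal D'$. A subsequence therefore converges in $C_{loc}([0,\infty);L^2_{loc})$ to a solution of (1.1) with data $U_0$.

By weak lower semicontinuity, the limit satisfies (1.6), (4.4), (4.5), (a), (b) and the bound on $z$ contained in (4.6). It also satisfies (c). For this, pass to the limit with the compactly supported cutoff $\chi$ before letting $L'\to\infty$, and take for $\mathfrak m_{t_0}$ a weak-$*$ limit of $|\omega^N(t_0)|$ along a diagonal subsequence. For $t_0=0$ this limit is at most $|\omega_0|$.

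### 6.3. Convergence

Consider sequences $\varepsilon_i\le\varepsilon_0$ and $t_i\ge1$ of one of the following two types:

- **(I)** $\varepsilon_i=\varepsilon$ is fixed and $t_i\to\infty$;
- **(II)** $\varepsilon_i\to0$ and $t_i\to\bar t\in[1,\infty]$.

In case (I), put $\bar t=\infty$. Rescale the solution with Mach number $\varepsilon_i$ by (1.3) with $\ell_i=\sqrt{t_i}$, and denote the result by $(\rho_i,u_i)$, with vorticity $\omega_i$. The rescaled initial vorticities converge weakly-$*$ to

$$
\Omega_0=\bar t\,\omega_0(\sqrt{\bar t}\,\cdot)\quad\text{if }\bar t<\infty,\qquad \Omega_0=\Gamma\delta_0\quad\text{if }\bar t=\infty .
$$

In both cases $e(t_is)\to0$ for every $s>0$.

**The acoustic part.** Fix $0<s_1<s_2$. The interval $[t_is_1,t_is_2]$ meets a bounded number of the $I_n$. For these $n$, $4^n$ is comparable to $t_i$, and both $2^{-n}\varepsilon_i$ and $2^{-n/4}\theta$ tend to zero. Apply (4.5) and (4.6), letting first $i\to\infty$ and then $\alpha\to\infty$. We obtain

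$$
\|\rho_i-1\|_{L^\infty(s_1,s_2;L^\infty)}+\|z_i\|_{L^2(s_1,s_2;L^4\cap L^\infty)}\to0. \tag{6.2}
$$

**Compactness.** Fix $s>0$. By (b) and the Kolmogorov–Riesz theorem, the sequence $\omega_i(s)$ is relatively compact in total variation on bounded sets.

It is also tight, by (c) with $t=t_is$ and $L$ a large multiple of $\ell_i$. In case (I), first fix $t_0$ so that $e(t_0)$ is small, and then let $i\to\infty$. In case (II), take $t_0=0$ and use $\theta\to0$.

Thus $\omega_i(s)$ is relatively compact for $\|\cdot\|_1$. By (b), every limit point is a function whose $L^4$ norm is at most $Cs^{-3/4}$.

**Identification of the limit.** For $\phi=\nabla^\perp\psi$ with $\psi\in C_c^\infty$, system (1.1) gives

$$
\frac{d}{ds}\int\rho_iu_i\cdot\phi=\int\rho_iu_i\otimes u_i:\nabla\phi+\mu\int u_i\cdot\Delta\phi. \tag{6.3}
$$

By (a), the functions $s\mapsto\int\rho_iu_i\cdot\phi$ are equicontinuous on $[0,\infty)$.

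At $s=0$ they converge to $-\int\psi\,d\Omega_0$. Indeed, (1.5) implies $a_0u_0\in L^{3/2}$, so the initial value of $(\rho_i-1)u_i$ has $L^{3/2}$ norm at most $C\varepsilon_i\ell_i^{-1/3}$, which tends to zero.

For each $s>0$, we have $\int(\rho_i-1)u_i(s)\cdot\phi\to0$, because $\rho_i(s)\to1$ uniformly and $u_i(s)$ is bounded in $L^2_{loc}$.

By the Arzelà–Ascoli theorem and the compactness just proved, there is a subsequence such that

$$
\|\omega_i(s)-\Omega(s)\|_1\to0\quad\text{for every }s>0,\qquad \Omega(s)\to\Omega_0\ \text{ in }\mathcal D'\ \text{ as }s\to0 .
$$

The second inequality in (2.1), together with (1.6) and (6.2), shows that $u_i\to\nabla^\perp\Delta^{-1}\Omega$ in $L^2(s_1,s_2;L^4)$. Passing to the limit in (6.3), we find that $\Omega$ solves (1.4).

This solution is bounded in $L^1$, and it is bounded in $L^4$ locally in $s>0$. Its velocity is therefore locally bounded in time with values in $L^\infty$, and Duhamel's formula gives $\Omega\in C((0,\infty);L^1\cap L^\infty)$. By Lemma 2.2, $\Omega$ is the unique solution with datum $\Omega_0$, and so the whole sequence converges.

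**Conclusion.** Take $s=1$ and undo the scaling.

In case (I), $\Omega=\Gamma G$. Hence $\|\omega(t)-\Gamma G(t)\|_1\to0$ as $t\to\infty$. For the velocity, split $v-\Gamma V$ at frequency $\alpha/\sqrt t$. Bernstein's inequality and (4.4) give

$$
\|v-\Gamma V\|_{L^2(t,4t;L^\infty)}\le C\alpha\sup_{t\le s\le4t}\|\omega(s)-\Gamma G(s)\|_1+C\eta(\alpha/8)+C|\Gamma|\alpha^{-1/2}.
$$

Letting $t\to\infty$ and then $\alpha\to\infty$, and using (6.2) for $z$, we obtain (1.7).

In case (II), we obtain $\|\omega(t_i)-\omega^0(t_i)\|_1\to0$. If $\bar t<\infty$, this holds because $\Omega$ is the rescaling of $\omega^0$. If $\bar t=\infty$, it holds because both $\omega(t_i)$ and $\omega^0(t_i)$ approach $\Gamma G(t_i)$ in $L^1$, the latter by Lemma 2.2. Every sequence with $\varepsilon_i\to0$ and $t_i\ge1$ has a subsequence of type (II), so (1.8) follows. ∎

## References

[A] *Low Mach number limit for large-data solutions of the rotating compressible Navier–Stokes equations*, arXiv:2612.09324.

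[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[C] A. Carpio, Asymptotic behavior for the vorticity equations in dimensions two and three, *Comm. Partial Differential Equations* 19 (1994).

[D1] R. Danchin, Global existence in critical spaces for compressible Navier–Stokes equations, *Invent. Math.* 141 (2000).

[D2] R. Danchin, Zero Mach number limit in critical spaces for compressible Navier–Stokes equations, *Ann. Sci. École Norm. Sup.* 35 (2002).

[DG] B. Desjardins, E. Grenier, Low Mach number limit of viscous compressible flows in the whole space, *Proc. R. Soc. Lond. A* 455 (1999).

[F] M. Fujii, Low Mach number limit of the global solution to the compressible Navier–Stokes system for large data in the critical Besov space, *Math. Ann.* 388 (2024).

[GG] I. Gallagher, Th. Gallay, Uniqueness for the two-dimensional Navier–Stokes equation with a measure as initial vorticity, *Math. Ann.* 332 (2005).

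[GK] Y. Giga, T. Kambe, Large time behavior of the vorticity of two-dimensional viscous flow and its application to vortex formation, *Comm. Math. Phys.* 117 (1988).

[GMO] Y. Giga, T. Miyakawa, H. Osada, Two-dimensional Navier–Stokes flow with measures as initial vorticity, *Arch. Ration. Mech. Anal.* 104 (1988).

[GR] Th. Gallay, V. Roussier-Michon, Global existence and long-time asymptotics for rotating fluids in a 3D layer, *J. Math. Anal. Appl.* 360 (2009).

[GW] Th. Gallay, C. E. Wayne, Global stability of vortex solutions of the two-dimensional Navier–Stokes equation, *Comm. Math. Phys.* 255 (2005).

[HZ] D. Hoff, K. Zumbrun, Multi-dimensional diffusion waves for the Navier–Stokes equations of compressible flow, *Indiana Univ. Math. J.* 44 (1995).

[L] S. Li, *The low Mach number limit of global solutions to the full compressible Navier–Stokes system in critical Besov spaces with large initial data*, arXiv preprint, March 2026.

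[MN] A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, *J. Math. Kyoto Univ.* 20 (1980).

[N] J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* 80 (1958).

[R1] L. M. Rodrigues, Asymptotic stability of Oseen vortices for a density-dependent incompressible viscous fluid, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009).

[R2] L. M. Rodrigues, Vortex-like finite-energy asymptotic profiles for isentropic compressible flows, *Indiana Univ. Math. J.* 58 (2009).

[T] T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, *Int. Math. Res. Not.* (2001).

[V] A. Valli, Periodic and stationary solutions for compressible Navier–Stokes equations via a stability method, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* 10 (1983).
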